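# The Complexity of Formula Minimization over Every Boolean Basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2011, Hemaspaandra and Schnoor showed that minimizing formulae over a finite set $B$ of Boolean connectives is either in P or coNP-hard. They left the exact complexity of the hard cases open. For the standard connectives the problem is now known to be $\Sigma_2^p$-complete, but this does not transfer to other sets $B$, because formula size depends on the connectives. This paper determines the complexity for every $B$. We construct monotone formulae whose minimum size is $\Sigma_2^p$-hard to approximate within any constant factor, even if arbitrary connectives of bounded arity may be used. Post's lattice then carries this gap to all the open cases. Each of the infinitely many minimization problems is thus either in P or $\Sigma_2^p$-complete under many-one reductions.

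## 1. Introduction

*Formula minimization* asks whether a propositional formula has an equivalent formula of at most a given size. A variant of this problem led Meyer and Stockmeyer to define the polynomial hierarchy [MS72], and Garey and Johnson listed its complexity as open [GJ79].

The problem lies in $\Sigma_2^p$, and for the connectives $\wedge,\vee,\neg$ it is complete for this class [BU11, Jaa26]. Other connectives are equally natural. One may add exclusive or, forbid negation, or work with NAND, implication or majority alone. Every finite set $B$ of Boolean functions gives its own minimization problem.

For satisfiability, the complexity depends only on which functions $B$ can express. For minimization this is not evident, since the size bound refers to $B$ itself. A change of basis can alter formula size polynomially [Pra75], which destroys any reduction that counts symbols exactly. We give a reduction that survives every choice of $B$.

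*Related work.* Umans proved that minimization of disjunctive normal forms is $\Sigma_2^p$-complete [Uma01] and hard to approximate [Uma99]. For unrestricted formulae over the standard connectives, Hemaspaandra and Wechsung showed hardness for parallel access to NP [HW02]. Buchfuhrer and Umans obtained $\Sigma_2^p$-completeness under Turing reductions, also for each fixed depth of at least three [BU11]. Jaakkola recently proved that the standard problem is complete under many-one reductions [Jaa26].

The systematic study of restricted connectives goes back to Lewis [Lew79], who classified satisfiability along Post's lattice [Pos41]. Bauland, Schneider, Schnoor, Schnoor and Vollmer did the same for linear temporal logic [BSS+09]. The work closest to ours is that of Hemaspaandra and Schnoor [HS11]. They identified the tractable cases of minimization and proved all others coNP-hard. To our knowledge, this has remained the best lower bound for general $B$.

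*Our contribution.* We prove that all these remaining cases of formula minimization are $\Sigma_2^p$-complete under many-one reductions. This holds whether size counts variables or connectives.

We use the method of [BSS+09], which builds on [Lew79]. It has three steps: reduce the infinitely many sets $B$ to a few clones, replace the standard connectives by $B$-formulae that read each argument once, and let fresh variables stand for the constants. For satisfiability it suffices that this translation is polynomial. We exploit that it is linear, and we arrange for it to respect equivalence. A hardness result then passes through the translation if it has three properties:

- its formulae are monotone;
- its lower bound holds against all connectives of bounded arity;
- its gap between positive and negative instances exceeds every constant.

The main technical step is to prove such a result (Theorem 3.4). Its gap is $\Omega(\log N/\log\log N)$ for inputs of length $N$. The difficulty is to force a formula of unknown shape, over unknown connectives, to pay for a solution of a $\Sigma_2^p$-hard problem many times over.

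Table 1 summarizes the classification.

| set $B$ of connectives | bound in [HS11] | exact complexity |
|---|---|---|
| only disjunctions, only conjunctions, or only linear functions | in P | in P |
| any other monotone set, e.g. $\{\wedge,\vee\}$, $\{\mathrm{maj}\}$ | coNP-hard | $\Sigma_2^p$-complete |
| any other set, e.g. $\{\mathrm{NAND}\}$, $\{\to\}$, $\{\wedge,\oplus\}$, all binary functions | coNP-hard | $\Sigma_2^p$-complete |

*Table 1. Complexity of formula minimization. Constants are allowed in the first line. The case $\{\wedge,\vee,\neg\}$ of the last line is due to [BU11, Jaa26].*

## 2. Preliminaries

Let $B$ be a finite set of Boolean functions. A *$B$-formula* is a variable or has the form $f(\varphi_1,\dots,\varphi_k)$, where $f\in B$ is $k$-ary and the $\varphi_i$ are $B$-formulae. Two formulae are *equivalent*, written $\varphi\equiv\chi$, if they agree under every assignment. The *length* $\ell(\varphi)$ is the number of variable occurrences in $\varphi$, and $g(\varphi)$ is the number of occurrences of connectives. For $\mu\in\{\ell,g\}$ we consider the following problem.

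> $\mathrm{MEE}_\mu(B)$: given a $B$-formula $\varphi$ and a number $k$, is there a $B$-formula $\chi\equiv\varphi$ with $\mu(\chi)\le k$?

For $r\ge2$, an *$r$-formula* may use all Boolean functions of arity at most $r$, including the constants. Every $r$-formula satisfies $\ell(\varphi)\le(r-1)g(\varphi)+1$. A *monotone formula* uses only $\wedge$ and $\vee$. When we speak of depth, these two connectives have unbounded arity.

Logarithms are binary, and reductions are polynomial-time many-one. We reduce from the $\Sigma_2^p$-complete problem of deciding sentences $\Psi=\exists u\,\forall w\,\psi(u,w)$, where $u,w$ are nonempty tuples of Boolean variables and $\psi$ is propositional [Sto77].

A *clone* is a set of Boolean functions that contains the projections and is closed under composition. The smallest clone containing $B$ is denoted $[B]$. Its members are the functions expressible by $B$-formulae. Table 2 lists the clones we need; see [BCRV03] for the whole lattice.

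| name | description |
|---|---|
| $\mathrm V$ | disjunctions of variables, and constants |
| $\mathrm E$ | conjunctions of variables, and constants |
| $\mathrm L$ | linear functions $x_{i_1}\oplus\dots\oplus x_{i_k}\oplus c$ |
| $\mathrm D$ | self-dual functions: $f(\neg x_1,\dots,\neg x_k)=\neg f(x_1,\dots,x_k)$ |
| $\mathrm S_{00}$ | generated by $x\vee(y\wedge z)$ |
| $\mathrm S_{10}$ | generated by $x\wedge(y\vee z)$ |
| $\mathrm D_2$ | generated by the ternary majority function $\mathrm{maj}$ |

*Table 2. Some clones.*

We call $B$ *simple* if $B\subseteq\mathrm V$, $B\subseteq\mathrm E$ or $B\subseteq\mathrm L$.

**Theorem 2.1** ([HS11]). *If $B$ is finite and simple, then $\mathrm{MEE}_\ell(B)$ and $\mathrm{MEE}_g(B)$ are in P.*

The following fact can be read off Post's lattice.

**Lemma 2.2** ([Pos41], see [BCRV03]). *If $B$ is not simple, then $\mathrm S_{00}\subseteq[B]$, or $\mathrm S_{10}\subseteq[B]$, or $\mathrm D_2\subseteq[B]\subseteq\mathrm D$.*

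We also need the lemma on short formulae used in [BSS+09], which originates in [Lew79, Sch05]. We include a proof of the version we use.

**Lemma 2.3.** *If $B$ is not simple, then $x\wedge y$ and $x\vee y$ are expressed by $(B\cup\{0,1\})$-formulae in which $x$ and $y$ occur exactly once and no other variable occurs.*

*Proof.* Suppose first that all functions in $B$ are monotone. A function in $B\setminus\mathrm V$ has a minimal true point with at least two ones. Leave two of these positions free and fix the other arguments according to this point. The result is $x\wedge y$. Dually, a function in $B\setminus\mathrm E$ yields $x\vee y$.

Otherwise, fixing all but one argument of a non-monotone function suitably yields $\neg x$. Take a function in $B\setminus\mathrm L$ and its multilinear polynomial over GF(2). Choose a monomial that is inclusion-minimal among those of degree at least two. Set the variables outside it to 0, and all but two of its variables to 1. This gives $(x\oplus a)(y\oplus b)\oplus c$ for some constants $a,b,c$. Negating arguments and value as needed produces both connectives. ∎

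## 3. Results

The hardness proof has three parts. We first encode a sentence $\Psi$ as a hitting set problem with a large gap. We then build a monotone formula that looks up an entry in a table. Its address is stored redundantly, and reading the address reliably amounts to reading a hitting set. Finally, we translate this formula into the basis $B$.

Several ingredients have precedents. Gaps for succinctly described covering problems were obtained by Umans using dispersers [Uma99]. Weighting variables by conjunctions is taken from [BU11]. Our lower bound counts subfunctions as Nechiporuk does [Nec66], after a pigeonhole step resembling those used for branching programs [AM88].

### 3.1. Hard cases

We begin with the upper bound.

**Lemma 3.1.** *For every finite $B$, both $\mathrm{MEE}_\ell(B)$ and $\mathrm{MEE}_g(B)$ are in $\Sigma_2^p$.*

*Proof.* We may assume $k<\mu(\varphi)$. Guess $\chi$ and verify equivalence with a coNP query. For $\mu=g$, the formula $\chi$ has polynomially many symbols.

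For $\mu=\ell$, we normalize $\chi$ without changing its length or its function. Replace each maximal variable-free subformula by a smallest one of the same value. Next, consider the maximal chains of connectives that have exactly one argument containing variables. Each chain computes one of the four unary functions, so replace it by a smallest chain computing that function. All these replacements have size bounded in terms of $B$. At most $k$ connectives have two or more arguments containing variables, and there are at most $2k$ chains. Hence $O(k+1)$ symbols suffice. ∎

The next lemma provides the hitting set problem. We need the negative instances to defeat every set of density $1/4$.

**Lemma 3.2.** *Given $\Psi$ and a power of two $T\ge4$ in unary, one can compute in polynomial time a number $n\ge T$ and a 3-CNF $\theta(y_1,\dots,y_m)$, with $m\ge n$, that have the following properties. Put $I=\{1,\dots,n\}$ and, for a model $\alpha$ of $\theta$, put $A(\alpha)=\{i\in I\mid\alpha(y_i)=1\}$.*

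1. *If $\Psi$ is true, then some nonempty $S\subseteq I$ with $|S|\le n/T$ meets $A(\alpha)$ for every model $\alpha$.*
2. *If $\Psi$ is false, then for every $S\subseteq I$ with $|S|\le n/4$ there is a model $\alpha$ with $A(\alpha)=I\setminus S$.*

*Proof.* Let $\Psi=\exists u\,\forall w\,\psi(u,w)$, where $u$ has $a$ bits. Let $q$ be the least power of two with $q\ge aT$, and let $Q$ be the least power of two with $Q\ge aq$. Construct the field $\mathbb F$ with $Q$ elements by exhaustive search, and represent its elements as vectors over GF(2). For $\beta,\gamma\in\mathbb F$ and a bit string $z$ of length at most $a$, define
$$h_{\beta,\gamma}(z)=\text{the first }\log q\text{ coordinates of }\ \gamma\sum_j z_j\beta^{j-1}.$$

Let $z\ne z'$ have the same length. Their two sums agree for fewer than $a$ values of $\beta$. For any other $\beta$, we have $h_{\beta,\gamma}(z)=h_{\beta,\gamma}(z')$ for exactly a $1/q$ fraction of all $\gamma$. So the hash values agree for at most a $2/q$ fraction of all pairs $(\beta,\gamma)$.

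Put $n=Q^2q$ and identify $I$ with $\mathbb F^2\times\{0,1\}^{\log q}$. The *graph* of $z$ is
$$\{(\beta,\gamma,h_{\beta,\gamma}(z))\mid\beta,\gamma\in\mathbb F\}.$$
It has $n/q$ elements. Graphs of distinct strings of equal length share at most $2n/q^2$ elements. The union of $q/2$ such graphs therefore has at least
$$\frac q2\cdot\frac nq-\binom{q/2}{2}\frac{2n}{q^2}>\frac n4$$
elements. Consequently, a set $S$ with $|S|\le n/4$ contains the graphs of fewer than $q/2$ strings of each length.

For $u\in\{0,1\}^a$, let $\mathrm{code}(u)$ be the union of the graphs of the $a$ nonempty prefixes of $u$. It has at most $an/q\le n/T$ elements. If $|S|\le n/4$, then the list
$$\mathcal L(S)=\{u\in\{0,1\}^a\mid\mathrm{code}(u)\subseteq S\}$$
can be computed in polynomial time. Extend prefixes one bit at a time, and discard those whose graph is not contained in $S$. Fewer than $q/2$ prefixes survive each round.

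Call $A\subseteq I$ *admissible* if $|I\setminus A|\le n/4$ and, for every $u\in\mathcal L(I\setminus A)$, some $w$ falsifies $\psi(u,w)$. A certificate for admissibility consists of fewer than $q/2$ strings $w$ and can be checked in polynomial time. The usual encoding of a verifier as a 3-CNF gives $\theta$ such that the sets $A(\alpha)$ are exactly the admissible sets.

Suppose that $\psi(u,w)$ holds for some fixed $u$ and all $w$. If $A$ is disjoint from $\mathrm{code}(u)$ and $|I\setminus A|\le n/4$, then $u\in\mathcal L(I\setminus A)$, so $A$ is not admissible. This proves (1) with $S=\mathrm{code}(u)$. If $\Psi$ is false, every $u$ has a falsifying $w$, which proves (2). ∎

To analyze an unknown formula, we cut its syntax tree into parts with small interfaces. This is a standard form of tree decomposition.

**Lemma 3.3.** *Consider a rooted tree in which every node has at most $r$ children and $X$ leaves are marked. Let $\lambda\ge1$. There is a set $C$ of inner nodes whose deletion leaves at most $2rX/\lambda+1$ connected components, called pieces, with the following properties.*

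1. *Each piece contains at most $\lambda$ marked leaves.*
2. *For each piece, at most one node of $C$ has its parent in that piece.*

*Proof.* Visit the nodes from the leaves upwards. Select a node if its subtree contains more than $\lambda$ marked leaves that do not lie below a previously selected node. No leaf is selected, since $\lambda\ge1$. At most $X/\lambda$ nodes are selected.

Let $C$ be the closure of the selected set under lowest common ancestors. Then $|C|\le2X/\lambda$, and $C$ contains no leaf. The root of each piece is either the root of the tree or a child of a node in $C$. So there are at most $r|C|+1$ pieces.

Property (1) holds because the root of a piece was not selected. If two nodes of $C$ had their parents in the same piece, their lowest common ancestor would lie in that piece. But it belongs to $C$, which proves (2). ∎

We now come to the central construction. A formula may give each table entry its own way of reading the address. We show that in a short formula, many entries depend on the same few reads. If $\Psi$ is false, all these reads can be made useless at once.

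**Theorem 3.4.** *Fix $r\ge2$ and $R_0\ge1$. Given $\Psi$, one can compute in polynomial time a monotone formula $\Phi$ of depth three and numbers $s$ and $R\ge R_0$ such that the following hold.*

1. *If $\Psi$ is true, then $\Phi$ is equivalent to a monotone formula of depth three and length at most $s$.*
2. *If $\Psi$ is false, then every $r$-formula equivalent to $\Phi$ has length greater than $Rs/18$.*

*Moreover, $R=\Omega(\log N/\log\log N)$, where $N=\ell(\Phi)$.*

*Proof.* Put
$$d=\max\{d_0,\lceil\log|\Psi|\rceil\},\qquad T=2^d,\qquad R=\left\lfloor\frac{d}{5\log d}\right\rfloor .$$
The constant $d_0$ is chosen so large that for all $d\ge d_0$,
$$R\ge R_0,\qquad 4rR^2d+1\le d^4,\qquad 4R<2^{d/5}.\tag{$*$}$$
Apply Lemma 3.2 to $\Psi$ and $T$ to obtain $n$, $I$ and $\theta(y_1,\dots,y_m)$. We use three kinds of variables:

- *selector variables* $y_j^0,y_j^1$ for $1\le j\le m$;
- *address variables* $x_{i,b}^0,x_{i,b}^1$ for $i\in I$ and $1\le b\le d$;
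- *table variables* $v_t$ for $t\in\{0,1\}^d$.

Let $\theta^+$ arise from $\theta$ by replacing each positive literal $y_j$ with $y_j^1$ and each negative literal $\neg y_j$ with $y_j^0$. For nonempty $S\subseteq I$, define
$$
\begin{aligned}
\Gamma&=\theta^+\wedge\bigwedge_j(y_j^0\vee y_j^1)\wedge\bigwedge_{i\in I}\Big(y_i^1\vee\bigwedge_b(x_{i,b}^0\wedge x_{i,b}^1)\Big)\wedge\bigwedge_b\Big(\bigwedge_{i\in I}x_{i,b}^0\vee\bigwedge_{i\in I}x_{i,b}^1\Big),\\
\Delta&=\bigvee_j(y_j^0\wedge y_j^1)\vee\bigvee_{i\in I}\bigvee_b(y_i^1\wedge x_{i,b}^0\wedge x_{i,b}^1),\\
\Lambda_S&=\bigvee_{t\in\{0,1\}^d}\Big(v_t\wedge\bigwedge_{i\in S}\bigwedge_b x_{i,b}^{t_b}\Big),\\
F_S&=\Gamma\wedge(\Delta\vee\Lambda_S).
\end{aligned}
$$

Let $\alpha$ be a model of $\theta$ and $t\in\{0,1\}^d$. An assignment is *regular for $(\alpha,t)$* if

- $y_j^c$ is true exactly when $\alpha(y_j)=c$, and
- $x_{i,b}^c$ is true exactly when $i\notin A(\alpha)$ or $c=t_b$.

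Thus each index in $A(\alpha)$ stores the address $t$, while the other indices store no information. The table variables are unconstrained.

**Claim.** *An assignment satisfies $\Gamma\wedge\neg\Delta$ if and only if it is regular for some pair $(\alpha,t)$. In that case $F_S$ has the value of $v_t$, provided that $S$ meets $A(\alpha)$.*

*Proof of the claim.* Regular assignments satisfy $\Gamma$ and falsify $\Delta$ by inspection. Conversely, suppose that $\Gamma$ is true and $\Delta$ is false. For each $j$, exactly one of $y_j^0,y_j^1$ is true. This defines an assignment $\alpha$, which satisfies $\theta$ because $\theta^+$ holds.

For $i\notin A(\alpha)$, the third conjunct of $\Gamma$ makes all address variables with index $i$ true. By the fourth conjunct, for each $b$ there is a bit $t_b$ such that $x_{i,b}^{t_b}$ is true for all $i$. Since $\Delta$ is false, $x_{i,b}^{1-t_b}$ is false for $i\in A(\alpha)$. So the assignment is regular for $(\alpha,t)$.

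The term of $\Lambda_S$ belonging to $t$ has the value of $v_t$. Any $i\in S\cap A(\alpha)$ falsifies all the other terms. ∎

Let $K$ be the number of occurrences of selector variables in $F_S$. It does not depend on $S$. We obtain $\Phi_S$ from $F_S$ by replacing

- each address variable by a conjunction of $KT$ new variables, and
- each table variable by a conjunction of $Knd$ new variables.

All occurrences of one variable receive the same conjunction, and different variables receive disjoint groups of new variables. The reduction outputs
$$\Phi=\Phi_I,\qquad s=9KTnd,$$
and $R$. Each $\Phi_S$ is a conjunction of disjunctions of conjunctions, so it has depth three. The length $N$ of $\Phi$ is at least $T$ and polynomial in $T$, and $T=O(|\Psi|)$. This gives the bounds on the running time and on $R$.

**Case 1: $\Psi$ is true.** Take $S$ from Lemma 3.2(1). By the claim, $F_S$ and $F_I$ agree on regular assignments. On every other assignment, $\Gamma$ is false or $\Delta$ is true, so they agree there as well. Hence $\Phi_S\equiv\Phi$.

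Address variables occur $4nd$ times in $\Gamma$, $2nd$ times in $\Delta$, and $T|S|d\le nd$ times in $\Lambda_S$. Table variables occur $T$ times. Therefore
$$\ell(\Phi_S)\le K+7nd\cdot KT+T\cdot Knd\le s.$$

**Case 2: $\Psi$ is false.** Suppose that some $r$-formula equivalent to $\Phi$ has length at most $Rs/18=RKTnd/2$. Replace all variables foreign to $\Phi$ by constants. In each group of new variables, keep one that occurs least often and replace the others by 1. After renaming, we have an $r$-formula $\chi\equiv F_I$.

Let $\chi$ contain $X$ occurrences of address variables and $Y$ occurrences of table variables. Since we kept the least frequent variables,
$$KT\cdot X+Knd\cdot Y\le RKTnd/2.$$
Hence $X\le Rnd/2$ and $Y\le RT/2$. In particular, at least $T/2$ table variables occur at most $R$ times. Call these variables *rare*.

Mark the occurrences of address variables in the syntax tree of $\chi$. Apply Lemma 3.3 with $\lambda=n/(4R)$, which is at least 1 because $n\ge T>4R$. By $(*)$, the number of pieces is at most
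$$2rX/\lambda+1\le4rR^2d+1\le d^4.$$
To each rare variable, assign an $R$-tuple of pieces that together contain all its occurrences. Repetitions are allowed. There are at most $d^{4R}\le2^{4d/5}$ tuples. So one tuple is assigned to at least $2^{d/5}/2>2R$ rare variables. Call the pieces in this tuple *special*, and let $U\subseteq\{0,1\}^d$ be the set of subscripts of these variables. Thus $|U|>2R$, and for $t\in U$ the variable $v_t$ occurs only in special pieces.

Let $S$ be the set of all $i\in I$ such that some $x_{i,b}^c$ occurs in a special piece. Then $|S|\le R\lambda=n/4$. Lemma 3.2(2) gives a model $\alpha$ with $A(\alpha)=I\setminus S$, and this set is nonempty.

For $Z\subseteq U$ and $t\in\{0,1\}^d$, let $\sigma(Z,t)$ be the assignment that is regular for $(\alpha,t)$ and makes $v_{t'}$ true exactly for $t'\in Z$. By the claim,
$$\sigma(Z,t)\text{ satisfies }\chi\iff t\in Z.\tag{$**$}$$

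Under $\sigma(Z,t)$, no leaf of a special piece has a value that depends on $t$. Indeed, the selector variables are fixed by $\alpha$ and the table variables by $Z$. The address variables in these pieces have their index in $S$, so they are all true.

By Lemma 3.3(2), each piece receives at most one value from a deleted node below it. Once its leaves are fixed, it computes one of the four unary Boolean functions of this value, or a constant if it receives none. For a special piece, this function is determined by $Z$ alone.

The special pieces therefore have at most $4^R$ joint behaviors, while there are $2^{|U|}>4^R$ sets $Z$. Choose $Z\ne Z'$ that induce the same behavior, and fix any $t$. The assignments $\sigma(Z,t)$ and $\sigma(Z',t)$ agree on all leaves outside the special pieces. By induction from the bottom of the tree, they give the same value to every deleted node and to the root of every piece. Hence they give $\chi$ the same value. For $t$ in the symmetric difference of $Z$ and $Z'$, this contradicts $(**)$. ∎

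It remains to pass to an arbitrary basis. As in [Lew79, BSS+09], we replace constants by variables. Since equivalence concerns all assignments, we must also control those that give these variables unintended values. A similar device appears in the coNP-hardness proofs of [HS11].

**Lemma 3.5.** *Let $B$ be finite and not simple, and let $e_0,e_1$ be new variables. There are a constant $c$ and a polynomial-time map $\varphi\mapsto\varphi^B$ from monotone formulae to $B$-formulae with the following properties.*

1. *Both $\ell(\varphi^B)$ and $g(\varphi^B)$ are at most $c\,\ell(\varphi)$.*
2. *Setting $e_0=0$ and $e_1=1$ in $\varphi^B$ gives a formula equivalent to $\varphi$.*
3. *If $\varphi\equiv\chi$, then $\varphi^B\equiv\chi^B$.*

*Proof.* Write $\varphi$ with binary connectives and replace each of them by its formula from Lemma 2.3. Then replace the constants 0 and 1 by $e_0$ and $e_1$. The result is a $B$-formula $\varphi'$. It has $O(\ell(\varphi))$ symbols, because no argument is duplicated.

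According to the three cases of Lemma 2.2, fix a $B$-formula $\omega(e_0,e_1,z)$ equivalent to
$$e_0\vee(e_1\wedge z),\qquad e_1\wedge(e_0\vee z),\qquad\text{or}\qquad\mathrm{maj}(e_0,e_1,z),$$
respectively. Put $\varphi^B=\omega(e_0,e_1,\varphi')$. Since $z$ occurs a constant number of times in $\omega$, property (1) holds. Since $\omega(0,1,z)\equiv z$, property (2) holds.

For (3), we show that the function of $\varphi^B$ is determined by that of $\varphi$. For $(e_0,e_1)=(0,1)$ this is (2). For the other values of $(e_0,e_1)$, the formula $\omega$ is independent of $z$, with one exception: the majority case with $(e_0,e_1)=(1,0)$. In that case $B\subseteq\mathrm D$, so $\varphi^B$ is self-dual. Writing $\vec x$ for the variables of $\varphi$, we get
$$\varphi^B(1,0,\vec x)=\neg\varphi^B(0,1,\neg\vec x)=\neg\varphi(\neg\vec x),$$
which again depends only on the function of $\varphi$. ∎

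**Theorem 3.6.** *Let $B$ be finite and not simple, and let $\mu\in\{\ell,g\}$. Then $\mathrm{MEE}_\mu(B)$ is $\Sigma_2^p$-complete. Moreover, for some $\varepsilon>0$, it is $\Sigma_2^p$-hard to approximate the minimum $\mu$-size of an equivalent $B$-formula within the factor $\varepsilon\log N/\log\log N$, where $N$ is the input length.*

*Proof.* Membership is Lemma 3.1. Let $r\ge2$ bound the arities in $B$, and take $c$ from Lemma 3.5. Apply Theorem 3.4 with $R_0=18cr$, and map $\Psi$ to $(\Phi^B,cs)$.

If $\Psi$ is true, then $\Phi\equiv\chi$ for a monotone formula $\chi$ with $\ell(\chi)\le s$. By Lemma 3.5, we have $\chi^B\equiv\Phi^B$ and $\mu(\chi^B)\le cs$.

If $\Psi$ is false, let $\chi$ be any $B$-formula equivalent to $\Phi^B$. Setting $e_0=0$ and $e_1=1$ in $\chi$ gives an $r$-formula equivalent to $\Phi$. Hence $\ell(\chi)>Rs/18$. As $\ell(\chi)\ge2$, we also have $g(\chi)\ge\ell(\chi)/r$. For either measure,
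$$\mu(\chi)>\frac{R}{18cr}\cdot cs\ \ge\ cs.$$
This proves completeness. The two cases are separated by the factor $R/(18cr)$. The length of the instance is polynomial in $\ell(\Phi)$, so this factor is $\Omega(\log N/\log\log N)$. ∎

The same construction applies to formulae of bounded depth and to the temporal formulae studied in [BSS+09].

**Proposition 3.7.**

1. *For every $k\ge3$, minimizing the length of monotone formulae of depth at most $k$ is $\Sigma_2^p$-complete. The same holds if negated variables are allowed.*
2. *Let $B$ be finite and not simple, and let $M\subseteq\{\mathsf X,\mathsf F,\mathsf G,\mathsf U,\mathsf S\}$. Minimizing the number of operators in LTL formulae over $B\cup M$ is $\Sigma_2^p$-hard. It is $\Sigma_2^p$-complete if $M\subseteq\{\mathsf F,\mathsf G\}$ or $M\subseteq\{\mathsf X\}$.*

*Proof.* (1) Membership follows by guessing the shorter formula. For hardness, use Theorem 3.4 with $r=2$ and $R_0=18$. Every formula of the stated kind can be written as a 2-formula of the same length.

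(2) Consider structures in which all states carry the same assignment. There the operators $\mathsf X,\mathsf F,\mathsf G$ act as the identity, while $\mathsf U$ and $\mathsf S$ return their right argument. So if a temporal formula is equivalent to a propositional one, its temporal operators can be removed without changing its function or increasing its size. Hardness now follows from Theorem 3.6.

For $M\subseteq\{\mathsf F,\mathsf G\}$ or $M\subseteq\{\mathsf X\}$, satisfiability is in NP over every finite set of Boolean connectives [BSS+09]. Applied to $B\cup\{\oplus\}$, this places equivalence in coNP. Hence minimization is in $\Sigma_2^p$. ∎

### 3.2. Polynomial time results

The sets not covered by Theorem 3.6 are exactly the simple ones. Over such a set, each formula computes a constant, a disjunction, a conjunction or a linear function, and Theorem 2.1 applies. This completes the classification.

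**Theorem 3.8.** *Let $B$ be a finite set of Boolean functions and $\mu\in\{\ell,g\}$. If $B\subseteq\mathrm V$, $B\subseteq\mathrm E$ or $B\subseteq\mathrm L$, then $\mathrm{MEE}_\mu(B)$ is in P. Otherwise it is $\Sigma_2^p$-complete under polynomial-time many-one reductions.*

The depth in Theorem 3.4 also marks a boundary. Every monotone DNF for a function contains all its prime implicants as terms. So a shortest equivalent monotone DNF is found in polynomial time by deleting repetitions and subsumed terms. The dual statement holds for monotone CNFs.

## 4. Conclusion

We have determined the complexity of formula minimization for every finite set of Boolean connectives. Only two cases occur, and no basis gives a problem at an intermediate level such as coNP or parallel access to NP, unless the polynomial hierarchy collapses.

Although the minimum size of a formula depends on the basis, the complexity of finding it depends only on the clone. The dividing line differs from the one for satisfiability in [Lew79, BSS+09]. There, hardness comes from $x\wedge\neg y$, and monotone formulae are easy. Here, each of the monotone functions $x\vee(y\wedge z)$, $x\wedge(y\vee z)$ and $\mathrm{maj}$ already gives the full complexity.

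Two questions are not settled here. The first is the corresponding classification for circuits over arbitrary bases, which is also considered in [HS11]. Our argument does not apply to circuits, because a circuit can compute the address once and reuse it. The second is whether the factor in Theorem 3.6 can be raised to a polynomial for every basis that is not simple.
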